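\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bH}{\mathbf{H}}
\def\rep{{\to\!\!\! -}}

\begin{document}
\title[Classic $n$-universality over dyadic fields]{An elementary proof of the criterion for classic $n$-universality over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~He classified the classic $n$-universal quadratic lattices over an arbitrary dyadic local field, for all $n\ge2$, by means of Beli's representation theorem. We prove this classification without using any representation or classification theorem for lattices. The main tool is the cancellation of hyperbolic planes. The method also recovers He's minimal testing sets.
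\end{abstract}
\maketitle

\section{Introduction}

The problem of deciding which quadratic lattices over a local field represent all lattices of rank $n$ was settled for non-dyadic fields in \cite{XZ,HHX} and for unramified dyadic fields in \cite{HH1}. For arbitrary dyadic fields, Beli \cite{B20} treated $n=1$. For $n\ge2$, He and Hu \cite{HH2} treated integral lattices and He \cite{He} classic integral lattices. These last three papers depend on Beli's general representation theorem, announced in \cite{B06} and proved in \cite{B19}. In \cite[\S\S2--6]{He}, the four conditions of that theorem are analysed index by index through the $\alpha$-invariants of \cite{B10}. We know of no other proof of He's criterion that covers all dyadic fields.

Here we give a direct proof, which uses neither Beli's theorem nor the $\alpha$-invariants. The idea is that, when the norm group is as large as possible, a maximal orthogonal summand of a lattice matters only through the space it spans. Representing lattices then reduces to representing spaces. When the space of the summand fails to represent a given space, we tilt the summand by one vector of its complement.

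Let $F$ be a finite extension of $\mathbb{Q}_2$, with ring of integers $\OO$, maximal ideal $\p=\pi\OO$ and $e=\ord 2$. We write $F^2$ for the set of squares, including $0$, and $(\ ,\ )$ for the Hilbert symbol. For $c\in F^\times$ put $d(c)=\sup_{x\in F}\ord(c-x^2)-\ord c$. Fix a unit $\Delta=1-4\rho$ with $d(\Delta)=2e$.

Spaces and lattices are non-degenerate, with bilinear form $B$ and $Q(x)=B(x,x)$. The scale, norm and dual of $L$ are $\mathfrak sL$, $\mathfrak nL$ and $L^\#$, and $N\rep L$ means that $L$ represents $N$. Diagonal spaces are written $[a_1,\dots,a_m]$ and diagonal lattices $\langle a_1,\dots,a_m\rangle$. The lattice $A(\xi,\eta)$ has Gram matrix $\left(\begin{smallmatrix}\xi&1\\1&\eta\end{smallmatrix}\right)$. We put $\bH=A(0,0)$ and $\mathbb H=F\bH$, and exponents denote orthogonal sums. In dimension $m$ we put $\disc=(-1)^{\lfloor m/2\rfloor}\det$.

A lattice $L$ is \emph{classic} if $\mathfrak sL\subseteq\OO$. A classic lattice is \emph{classic $n$-universal}, or \emph{$n$-universal} for short, if it represents every classic lattice of rank $n$. An orthogonal basis $x_1,\dots,x_m$ of $FL$ is a \emph{BONG} (basis of norm generators) of $L$ if $x_1\in L$, $Q(x_1)\OO=\mathfrak nL$, and $x_2,\dots,x_m$ is a BONG of the projection $L^*$ of $L$ to $x_1^\perp$. We then write $L\cong{\prec}a_1,\dots,a_m{\succ}$, where $a_i=Q(x_i)$. The BONG is \emph{good} if $\ord a_i\le\ord a_{i+2}$ for all $i$.

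Throughout, we fix
\[
n\ge2,\qquad h=\lfloor n/2\rfloor,\qquad k=2h+2.
\]

\begin{thm}[{\cite[Theorem 1.1]{He}}]\label{thm:main}
Let $M\cong{\prec}a_1,\dots,a_m{\succ}$ be a classic lattice, given by a good BONG, and put $R_i=\ord a_i$. Then $M$ is $n$-universal if and only if $m\ge n+3$ and, with $\delta=(-1)^{k/2}a_1\cdots a_k$, the five conditions below hold.
\begin{enumerate}
\item[\rm(J1)] $R_1=\dots=R_{k-1}=0$ and $R_k\in\{0,1\}$.
\item[\rm(J2)] If $R_k=0$, then $d(\delta)=1$ or $R_{k+1}\in\{0,1\}$.
\item[\rm(J3)] If $e>1$, $R_k=R_{k+1}=0$ and $d(\delta)>1$, then $R_{j+1}+d(-a_ja_{j+1})=1$ for some $1\le j<m$.
\item[\rm(J4)] $R_{n+3}-R_{n+2}\le2e$.
\item[\rm(J5)] Suppose that $n$ is odd, and that $R_{n+1}=1$ or $R_{n+2}>1$. Let $\sigma\in\{0,1\}$ be the parity of $R_{n+2}-R_{n+1}$. Then
\[
R_{n+3}+R_{n+2}-2R_{n+1}\le 2e-2+2\sigma,
\]
or $d(-a_ja_{j+1})\le 2e+R_{n+1}-R_{j+1}-1+\sigma$ for some $n+2\le j<m$.
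\end{enumerate}
\end{thm}

\begin{re}
The statement in \cite{He} lists the cases $k=n+2$ and $k=n+1$ separately. Our (J1)--(J3) are its conditions (i), (ii)(1) and (iii)(1), together with $R_{n+1}=0$ for even $n$. Our (J4) is its (ii)(2) and (iii)(3), and (J5) is its (iii)(2).
\end{re}

We call a lattice \emph{maximal} if it is maximal among the classic lattices on its space. This differs from the notion in \cite[\S82H]{OM}, which refers to the norm. We call a space $V$ \emph{special} if $\dim V$ is even and $d(\disc V)\le1$. The lists in \cite[Theorem 1.3]{He} are sets $\mathcal T$ of the following kind, so we recover that theorem too.

\begin{thm}\label{thm:test}
For even $n$, let $\mathcal T$ consist of $\bH^h$, of $\bH^{h-1}\perp A(2,2\rho)$ if $e=1$, and of one maximal lattice on each special space of dimension $n$. For odd $n$, let $\mathcal T$ consist of one diagonal maximal lattice on each space of dimension $n$, with $\langle1,-1\rangle^h\perp\langle c\rangle$ chosen on $\mathbb H^h\perp[c]$ for $\ord c\in\{0,1\}$. Then every classic lattice that represents all members of $\mathcal T$ is $n$-universal, and no proper subset of $\mathcal T$ has this property.
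\end{thm}

Several ingredients come from earlier work. Lemma \ref{lem:H} and the unimodular case of Proposition \ref{prop:unique} follow O'Meara \cite[93:13--93:16]{OM}. Representations by modular lattices were determined by Riehm \cite{R}, whose results we do not need. Testing universality on lattices that are maximal for the norm is the approach of \cite{HHX,HH2}, and a reduction to small $n$ appears in \cite[\S4]{B20}. The test lattices in Section \ref{sec:nec} are modelled on those of \cite{He}, and the choice of $c$ in Lemma \ref{lem:J5} goes back to \cite[\S2]{B20}. Lemma \ref{lem:bong} is known from \cite[\S\S3--4]{B03}, and Lemma \ref{lem:values} is a variant of the description of the weight in \cite[\S2]{B10}. We prove everything that we use, apart from the standard facts (F1)--(F5) below.

Section \ref{sec:pre} translates the conditions on BONGs into statements about the values of $Q$. Section \ref{sec:suf} constructs representations, and Section \ref{sec:nec} gives the obstructions. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. Section \ref{sec:test}, which is not needed for it, proves Theorem \ref{thm:test}.

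\section{Preliminaries}\label{sec:pre}

Besides Witt cancellation for spaces, we use the following facts. They can be found in \cite[\S\S63, 82, 91C]{OM}, except for the first part of (F2), for which see \cite{Hs} and \cite[\S1]{B03}.
\begin{enumerate}
\item[(F1)] The values of $d$ are $0,1,3,\dots,2e-1,2e,\infty$, and $d(c)=0$ exactly when $\ord c$ is odd. We have $d(ab)\ge\min\{d(a),d(b)\}$ and $1+4\p\subseteq F^2$. If $\ord\theta\in\{1,3,\dots,2e-1\}$, then $d(1+\theta)=\ord\theta$. The form $x^2+xy+\rho y^2$ is anisotropic over $\OO/\p$.
\item[(F2)] For $i\ge1$, the character $(c,\ )$ is trivial on $1+\p^i$ if and only if $d(c)+i>2e$. Also $(c,\Delta)=(-1)^{\ord c}$.
\item[(F3)] There are at most two spaces of given dimension and determinant. The space $[a,b]$ represents $c\ne0$ if and only if $(ac,-ab)=1$. It is isometric to $[\eta a,\eta b]$ if and only if $(\eta,-ab)=1$.
\item[(F4)] We have $W\rep V$ if $\dim V\ge\dim W+3$, or if $\dim V=\dim W+2$ and $\disc V\ne\disc W$.
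\item[(F5)] Every lattice has a Jordan splitting and is an orthogonal sum of unary and binary lattices. A unimodular sublattice splits any classic lattice containing it. If $v\in L$ and $B(v,L)\subseteq Q(v)\OO$, then $\OO v$ splits $L$.
\end{enumerate}
For $b,q\in F^\times$, the definition of $d$ gives
\begin{equation}\label{eq:d}
q\in bF^2+\p^\ell\iff\ord q+d(bq)\ge\ell.
\end{equation}

\begin{lem}\label{lem:approx}
If $\ord b=\ord a+1$, then every $c\in a\OO$ is congruent modulo $4a\OO$ to $ax^2+by^2$ for some $x,y\in\OO$.
\end{lem}
\begin{proof}
By (F2) and (F3), one of $c$ and $\Delta c$ equals $ax^2+by^2$ with $x,y\in F$. The two terms cannot have the same finite order, so $x,y\in\OO$.
\end{proof}

\begin{lem}\label{lem:jordan}
Let $L=U\perp K=U'\perp K'$, where $U,U'$ are unimodular and $\mathfrak sK,\mathfrak sK'\subseteq\p$. Then $\rank U=\rank U'$. If $\mathfrak nK\subseteq\p^2$, then $\mathfrak nK'\subseteq\p^2$ and $d(\det U\det U')\ge2$.
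\end{lem}
\begin{proof}
We have $\p U\perp K=\{x\in L:B(x,L)\subseteq\p\}=\p U'\perp K'$, which gives the claims on ranks and norms. Suppose $\mathfrak nK\subseteq\p^2$ and project a basis of $U'$ to $U$. Its Gram matrix changes by a symmetric matrix with entries in $\p$ and diagonal in $\p^2$. As $2\in\p$, its determinant is unchanged modulo $\p^2$.
\end{proof}

In the next two lemmas, $L\cong{\prec}b_1,\dots,b_s{\succ}$ relative to a good BONG $x_1,\dots,x_s$, with $s\ge2$ and $S_i=\ord b_i$.

\begin{lem}\label{lem:bong}
\begin{enumerate}
\item[\rm(i)] If $S_2\ge S_1$, then $L=\OO x_1\perp L^*$.
\item[\rm(ii)] If $S_{i+1}<S_i$, then $S_i-S_{i+1}$ is even.
\item[\rm(iii)] If $S_1>0$ and $S_2\ge0$, then $\mathfrak sL\subseteq\p$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $w\in L^*$ lifts to some $\lambda x_1+w\in L$, and $b_1\lambda^2+Q(w)\in b_1\OO$. If $\ord Q(w)\ge S_1$, then $\lambda\in\OO$ and $w\in L$. Otherwise $\ord(b_1\lambda^2)=\ord Q(w)$. This proves (i), and also (ii), for which we may take $i=1$.

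For (iii) we use induction on the rank. By (i) we may suppose $S_2<S_1$. Let $y\in L$ be a lift of $x_2$. Since $\mathfrak nL^{**}\subseteq b_1\OO$, the first paragraph gives $L^*=\OO x_2\perp L^{**}$ and $L=(\OO x_1+\OO y)\perp L^{**}$, with $\ord B(x_1,y)=(S_1+S_2)/2>0$. The induction hypothesis applies to $L^{**}$.
\end{proof}

\begin{lem}\label{lem:values}
Let $\ell\equiv S_1\pmod2$ and $\ell\le S_1+2e$. Then $Q(L)\not\subseteq b_1F^2+\p^\ell$ if and only if
\begin{equation}\label{eq:values}
S_1+S_2+2e\le2\ell-2,\quad\text{or}\quad S_{j+1}+d(-b_jb_{j+1})<\ell\ \text{ for some }j.
\end{equation}
\end{lem}
\begin{proof}
Put $\Sigma=b_1F^2+\p^\ell$. The sign $\equiv$ will refer to the modulus $\p^\ell$.

\textbf{Case I: $S_1+S_2+2e<2\ell$.} We show that both statements hold. Here $S_2<\ell$. So \eqref{eq:values} holds, by its first alternative if $S_1+S_2$ is even and by its second, with $j=1$, otherwise.

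Suppose $Q(L)\subseteq\Sigma$. Take $y=\lambda x_1+x_2\in L$ and $\nu\in\OO$ with $Q(y)\equiv b_1\nu^2$. Then $b_2\equiv b_1(\nu-\lambda)(\nu+\lambda)$, so we can choose the sign of $\nu$ to have $\ord(\lambda-\nu)\le(S_2-S_1)/2<\ell-S_1-e$. Hence there is $z\in\OO$ such that $\theta=2z(\lambda-\nu)$ has order $\ell-S_1-1$, which is odd and less than $2e$. Since $Q(y+zx_1)\equiv b_1((z+\nu)^2+\theta)$ lies in $\Sigma$, some $w^2-(z+\nu)^2$ has this same order. But the factors $w\pm(z+\nu)$ differ by an element of $2\OO$, so they have equal orders or both lie in $2\OO$. This is a contradiction.

\textbf{Case II: $S_1+S_2+2e\ge2\ell$.} With no other assumption on $\ell$, we show by induction on $s$ that $Q(L)\subseteq\Sigma$ if and only if $S_{j+1}+d(-b_jb_{j+1})\ge\ell$ for all $j$.

Let $u+v=b_1\lambda^2$ with $\ord u+\ord v+2e\ge2\ell$. We claim that $v\in\Sigma$ implies $u\in\Sigma$. This is clear if $u$ or $v$ lies in $\p^\ell$. Otherwise write $v\equiv b_1\mu^2$, so that $u\equiv b_1(\lambda-\mu)(\lambda+\mu)$, and choose the sign of $\mu$ to have $\ord(b_1(\lambda-\mu)^2)\ge\ord u$. Then
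\[
u\equiv b_1(\lambda-\mu)^2+2b_1\mu(\lambda-\mu),
\]
and the last term has order at least $e+(\ord u+\ord v)/2\ge\ell$. This proves the claim.

For $t=\lambda x_1+t^*\in L$, apply the claim in both directions to $Q(t)$ and $-Q(t^*)$. It shows that $Q(L)\subseteq\Sigma$ if and only if $Q(L^*)\subseteq-\Sigma$. Since $b_2$ is a value of $L^*$ of least order, \eqref{eq:d} and (F1) show that the latter inclusion amounts to
\[
S_2+d(-b_1b_2)\ge\ell\quad\text{and}\quad Q(L^*)\subseteq b_2F^2+\p^\ell.
\]
The second condition is automatic if $s=2$. If $s>2$, the induction hypothesis applies to it, because $S_3\ge S_1$.
\end{proof}

\begin{cor}\label{cor:translate}
Let $M$ be as in Theorem \ref{thm:main}, with $m\ge n+3$, and assume {\rm(J1)}.
\begin{enumerate}
\item[\rm(i)] If $p<m$, $R_1=\dots=R_{p-1}=0$ and $R_p\le1$, then $R_p\le R_{p+1}$ and $M\cong\langle a_1,\dots,a_p\rangle\perp{\prec}a_{p+1},\dots,a_m{\succ}$.
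\item[\rm(ii)] For $e>1$, the conclusion of {\rm(J3)} holds if and only if $Q(M)\not\subseteq a_1F^2+\p^2$.
\item[\rm(iii)] For odd $n$, we have $R_{n+2}\ge R_{n+1}+\sigma$. The conclusion of {\rm(J5)} holds if and only if ${\prec}a_{n+2},\dots,a_m{\succ}$ represents some $q\ne0$ with
\begin{equation}\label{eq:q}
\ord q+d(a_{n+2}q)<2e+R_{n+1}+\sigma.
\end{equation}
\end{enumerate}
\end{cor}
\begin{proof}
All $R_i$ are non-negative, since $R_1=R_2=0$. So (i) follows from Lemma \ref{lem:bong}(i)(ii). For (ii), use Lemma \ref{lem:values} with $\ell=2$, noting that $R_{j+1}+d(-a_ja_{j+1})=0$ would contradict Lemma \ref{lem:bong}(ii). The first claim of (iii) follows from (i). It allows us to apply Lemma \ref{lem:values} to ${\prec}a_{n+2},\dots,a_m{\succ}$ with $\ell=2e+R_{n+1}+\sigma$, which gives the second.
\end{proof}

\section{Sufficient conditions for $N\rep M$}\label{sec:suf}

From now on, all lattices other than duals are classic. The set $g(L)=Q(L)+2\OO$ is an additive group, stable under multiplication by squares of elements of $\OO$. We call $L$ \emph{full} if $g(L)=\OO$. By Lemma \ref{lem:approx}, $L$ is full as soon as $g(L)$ contains a unit and a prime element.

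\begin{lem}\label{lem:H}
\begin{enumerate}
\item[\rm(i)] If $\bH\perp K\cong\bH\perp K'$, then $K\cong K'$.
\item[\rm(ii)] If $X$ is unimodular, $FX\cong\mathbb H^s$ and $Q(X)\subseteq g(L)$, then $X\perp L\cong\bH^s\perp L$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Regard the two sides as splittings of one lattice $L$, with standard bases $x,y$ and $x',y'$ for the two copies of $\bH$. As $K\cong(L\cap x^\perp)/\OO x$, it suffices to find an isometry of $L$ taking $x$ to $x'$. If $B(x,x')$ is a unit, the reflection in $x-x'$ does this. Otherwise one of $y$, $y'$, $y+y'$, say $w$, has unit product with both $x$ and $x'$. Since $Q(w)\in2\OO$, adding to $w$ a suitable element of $\OO x$ makes it isotropic, and both products remain units. Now reflect $x$ to $w$ and $w$ to $x'$.

(ii) Take a primitive isotropic $y\in X$ and $x\in X$ with $B(x,y)=1$. The plane $\OO x+\OO y$ splits $X$, so by induction we may suppose that it equals $X$. Choose $z\in L$ with $Q(x+z)\in2\OO$. Then $\OO(x+z)+\OO y\cong\bH$, and its orthogonal complement in $X\perp L$ is $\{w-B(w,z)y:w\in L\}\cong L$.
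\end{proof}

\begin{lem}\label{lem:max}
\begin{enumerate}
\item[\rm(i)] Every lattice in a space $V$ lies in a maximal lattice on $V$. A lattice $P$ is maximal if and only if $\ord\det P\le1$.
\item[\rm(ii)] A maximal lattice on a special space represents a unit and a prime element. In particular, it is full.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Adjoining small orthogonal vectors makes a lattice span $V$. After that, each proper enlargement lowers $\ord\det$ by at least $2$. This gives the first claim and the ``if'' part of the second.

Let $P$ be maximal. Then every $x\in P^\#$ with $Q(x)\in\OO$ lies in $P$. If $x\in P^\#$ and $\pi^2x\in P$, then $Q(\pi x)=B(\pi^2x,x)\in\OO$, so $\pi x\in P$. Hence $\pi P^\#\subseteq P$. Therefore $Q$ induces an injective homomorphism $P^\#/P\to\p^{-1}/\OO$, and $\ord\det P\le1$.

(ii) Write the lattice as an orthogonal sum of binary lattices. By (F1), one of them has Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ with $d(\gamma)\le1$, where $\gamma=b^2-ac$. As $\ord\gamma\le1$, the element $\gamma$ is not a square modulo $\p^2$. So we may suppose that $a$ is a unit, and the binary lattice is $\langle a,-a\gamma\rangle$. It represents $a$ and the prime element $a(x^2-\gamma)$, where $x^2\equiv\gamma\pmod\p$.
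\end{proof}

\begin{prop}\label{prop:unique}
Let $P,P'$ be maximal lattices on isometric spaces, and suppose that $P$ represents a unit. If $P\perp T$ and $P'\perp T$ are both full, then they are isometric.
\end{prop}
\begin{proof}
First let $P$, and hence $P'$, be unimodular of rank $s$. Let $P^-$ be $P$ with its form negated. Two applications of Lemma \ref{lem:H}(ii) give
\[
\bH^s\perp(P\perp T)\cong P^-\perp P'\perp P\perp T\cong\bH^s\perp(P'\perp T),
\]
and we cancel $\bH^s$.

Otherwise $P=U\perp\langle b\rangle$ and $P'=U'\perp\langle b'\rangle$, where $U,U'$ are unimodular, $b,b'$ are prime elements, and $U$ represents a unit $u$. Lemma \ref{lem:approx} gives $x,y\in\OO$ with
\[
b'-bx^2-\pi^2uy^2\in4\p\subseteq Q(\pi\bH).
\]
So $b'=Q(v)$ for some $v\in\pi\bH\perp\pi U\perp\langle b\rangle$. By (F5), $\bH\perp P\cong U''\perp\langle b'\rangle$, where $U''$ is unimodular and $FU''\cong F(\bH\perp U')$. The first case, with $\langle b'\rangle\perp T$ in place of $T$, gives $\bH\perp P\perp T\cong\bH\perp P'\perp T$. Cancel $\bH$.
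\end{proof}

In particular, a maximal lattice $P$ on a special space of dimension $k$ satisfies
\begin{equation}\label{eq:normal}
P\cong\bH^h\perp\langle u,-u\gamma\rangle\quad\text{for some unit $u$, where $\gamma=\disc P$}.
\end{equation}
Indeed, by (F2) and (F3), the lattices on the right span both spaces of this dimension and discriminant, and all the lattices involved are full.

\begin{cor}\label{cor:rep}
Let $M=P\perp T$ be full, where $P$ is maximal and represents a unit. Suppose $FN\subseteq FP$. Then $N\rep M$ in each of these cases:
\begin{enumerate}
\item[\rm(i)] there is a special space $V$ with $FN\subseteq V\subseteq FP$;
\item[\rm(ii)] $\rank P$ is odd and at least $\rank N+2$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Enlarge $N$ to a maximal lattice on $V$, and enlarge that to a maximal lattice $P'$ on $FP$. By Lemma \ref{lem:max}(ii), $P'$ is full. So $N\subseteq P'\perp T\cong M$ by Proposition \ref{prop:unique}.

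(ii) Write $FP=W\perp W'$ with $FN\subseteq W$ and $\dim W'=2$. By (F3), $W'$ represents at least half of the square classes. The classes with $d\ge2$ form a subgroup of index at least $4$, since it contains none of $\pi$, $1+\pi$, $\pi(1+\pi)$. So $W\perp[b]$ is special for some $b$ represented by $W'$, and (i) applies.
\end{proof}

The next two propositions deal with the case where $FP$ does not represent $FN$, by tilting $P$ inside $M$.

\begin{prop}\label{prop:two}
Let $M=P\perp T$ be full, where $P=U\perp\langle a\rangle$, $U$ is a diagonal unimodular lattice of rank $n+1$ and $\ord a\le1$. If $n$ is even, assume that $FP$ is special. If $T$ represents some $q$ with $0\le\ord(q/a)\le2e$, then $M$ is $n$-universal.
\end{prop}
\begin{proof}
Let $N$ have rank $n$. If $FN\rep FP$, apply Corollary \ref{cor:rep}. Otherwise $\disc FN=\disc FP$ by (F4), so $FN$ is special if $n$ is even.

There is $z\in\OO$ for which $\eta=1+z^2q/a$ is a non-square unit. Indeed, take $z=1$ if $\ord(q/a)$ is odd, and otherwise solve $\eta\equiv\Delta\pmod{4\p}$, using that $\OO/\p$ is perfect. As $\eta a=a+z^2q$, the lattice $M$ contains a maximal lattice $P'\cong U\perp\langle\eta a\rangle$, and $FN\rep FP'$ by (F4). If $a$ is a unit, then $P'$ splits $M$. If not, $P'$ is itself full. In both cases Corollary \ref{cor:rep}, applied to $P'$, gives $N\rep M$.
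\end{proof}

\begin{prop}\label{prop:one}
Let $n$ be odd and $M=P\perp T$, where $P$ is a maximal lattice on a special space of dimension $n+1$. Put $R=\ord\det P$. Suppose that, for some integer $i\ge2-R$, the lattice $T$ represents elements $q_1,q_2$ of order at most $i+R$ with $d(q_1q_2)+i\le2e$. Then $M$ is $n$-universal.
\end{prop}
\begin{proof}
We first note that $Q(P^\#)\supseteq\p^{-R}$. By \eqref{eq:normal}, $P^\#\cong\bH^h\perp\langle u,-u/\gamma\rangle$, and $Q(\bH)=2\OO$. So the inclusion follows from the fullness of $P$ if $R=0$, and from Lemma \ref{lem:approx} if $R=1$.

Let $N$ have rank $n$, and put $b=\det N\det P$. By (F1), some $q\in\{q_1,q_2\}$ has $d(-bq)+i\le2e$. By (F2), there is $\eta\in1+\p^i$ with $(\eta,-bq)=-1$. Choose $t\in T$ with $Q(t)=q$ and $x\in P^\#$ with $1+qQ(x)=\eta$, and put
\[
P'=\{y+B(y,x)t:y\in P\}\subseteq M.
\]
If $G$ is the Gram matrix of a basis $(y_j)$ of $P$ and $v$ is the column $(B(y_j,x))$, then $P'$ has Gram matrix $G+qvv^{\mathsf T}$, and $v^{\mathsf T}G^{-1}v=Q(x)$. Hence $\det P'=\eta\det P$. So $P'$ is maximal, and $FP'$ is special because $i\ge2-R$. Comparing determinants inside $FP\perp Ft$ gives
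\[
FP\perp[q]\cong FP'\perp[\eta q].
\]
The spaces $FN\perp[b,q]$ and $FN\perp[\eta b,\eta q]$ have the same dimension and determinant as this space. By (F3) they are not isometric to each other, so one of them is isometric to it. Thus $FN\rep FP$ or $FN\rep FP'$. Both $P$ and $P'$ are full, so $N\rep P$ or $N\rep P'$ by Corollary \ref{cor:rep}(i).
\end{proof}

\section{Necessary conditions for classic $n$-universality}\label{sec:nec}

In this section $M$ is as in Theorem \ref{thm:main}. We assume that $m\ge n+3$ and that $M$ represents a unit and a prime element. Then $R_1=0$ and $\langle a_1\rangle$ splits $M$, so $R_2\ge0$ and all $R_i$ are non-negative. Let $r$ be the number of initial zeros in $R_1,\dots,R_m$. By Lemma \ref{lem:bong},
\begin{equation}\label{eq:split}
M\cong\langle a_1,\dots,a_r\rangle\perp M',\qquad M'\cong{\prec}a_{r+1},\dots,a_m{\succ},\qquad\mathfrak sM'\subseteq\p.
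\end{equation}

\begin{lem}\label{lem:J123}
Suppose that $M$ represents $\bH^h$, and also $\bH^{h-1}\perp A(2,2\rho)$ if $e=1$. Then {\rm(J1)--(J3)} hold.
\end{lem}
\begin{proof}
Write $M=\bH^h\perp L$ and $L=U\perp K$, with $U$ unimodular and $\mathfrak sK\subseteq\p$. Since $M$ represents a unit, $U$ represents a unit $u$. So $r\ge k-1$ by Lemma \ref{lem:jordan}.

Suppose that (J1) or (J2) fails. Then $\mathfrak nM'\subseteq\p^2$, and either $r=k-1$, or $r=k$ and $d(\delta)\ge2$. By Lemma \ref{lem:jordan}, $\mathfrak nK\subseteq\p^2$, and $U$ is $\langle u\rangle$ or $\langle u,-u\gamma\rangle$ with $\gamma\in1+\p^2$. Modulo $\p^2$, every value of $L$ therefore has the form $u(x-y)(x+y)$ with $x,y\in\OO$. So $L$ represents no prime element.

If $e>1$, then $Q(\bH^h)\subseteq\p^2$, so $M$ represents no prime element either, a contradiction. If $e=1$, let $N\cong\bH^{h-1}\perp A(2,2\rho)$ be a sublattice of $M$. The projection of $N$ to $L$ has values in $2\OO=\p$, hence in $2\p$. So the projection $N\to\bH^h$ preserves $Q/2$ modulo $\p$. The two reduced forms over $\OO/\p$ are non-singular of the same dimension, so they are isometric. This is impossible, because by (F1) only one of them is hyperbolic.

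Finally, (J3) follows from Corollary \ref{cor:translate}(ii), since $a_1F^2+\p^2$ contains no prime element.
\end{proof}

\begin{lem}\label{lem:J4}
Suppose that {\rm(J1)} and {\rm(J2)} hold and {\rm(J4)} fails. Then there is a space $W$ of dimension $n$, special if $n$ is even, such that $W$ carries diagonal maximal lattices and $M$ represents none of them.
\end{lem}
\begin{proof}
By Corollary \ref{cor:translate}(i) and Lemma \ref{lem:bong}(i), $M=K\perp T$ with $K\cong\langle a_1,\dots,a_{n+2}\rangle$. Let $\sigma\in\{0,1\}$ be the parity of $\ord\det K$. Then $\sigma\le R_{n+2}-R_{n+1}\le R_{n+2}$, so $\mathfrak nT\subseteq4\p^{\sigma+1}$.

For even $n$ put $\gamma=\delta$. Here $d(\delta)\le1$ by (J1) and (J2), as $R_{n+3}>1$. For odd $n$ put $\gamma=1+\pi$ if $\sigma=0$ and $\gamma=\pi$ if $\sigma=1$. Choose units $u_j$ such that the maximal lattices
\begin{equation}\label{eq:pair}
\langle u_1,\dots,u_{n-2},\eta,-\eta\gamma\rangle\qquad(\eta\in\OO^\times)
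\end{equation}
span spaces of discriminant $\disc FK$; for $n=2$ this is automatic. By (F2) and (F3), two different spaces occur. If $FK$ represents such a space $W$, then $FK\cong W\perp\mathbb H$. So one of the two, which we call $W$, is not represented by $FK$.

Suppose that $M$ contains a diagonal maximal lattice $N$ with $FN\cong W$. Project an orthogonal basis of $N$ to $K$. The diagonal entries of its Gram matrix change by elements of $4\p^{\sigma+1}$, and the others by elements of $2\p^{\sigma+1}$. In a principal minor, every term except the diagonal one has at least two off-diagonal factors. As $\ord\det N=\sigma$, each leading principal minor is thus multiplied by an element of $1+4\p$, which is a square. So the projected vectors span a copy of $W$ in $FK$, a contradiction.
\end{proof}

\begin{lem}\label{lem:J5}
Suppose that {\rm(J1)} and {\rm(J2)} hold and {\rm(J5)} fails. Then there is $c$ of order $0$ or $1$ such that $M$ does not represent $\bH^h\perp\langle c\rangle$.
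\end{lem}
\begin{proof}
Put $R=R_{n+1}$, $a=a_{n+2}$ and $T={\prec}a_{n+2},\dots,a_m{\succ}$. The hypotheses of (J5) hold, so $d(\delta)=1-R$ by (J1) and (J2). By Corollary \ref{cor:translate}(i) and \eqref{eq:normal},
\[
M\cong\bH^h\perp\langle u,-u\delta\rangle\perp T
\]
for some unit $u$. By (F2), there is $\varepsilon\in1+\p^{2e-1+R}$ with $(\varepsilon,\delta)=-1$. Choose $c$ of order $\sigma$, in the square class of $a\delta$ or of $a\delta\varepsilon$, such that $(uc,\delta)=-1$. We claim that
\[
(u(c-q),\delta)=-1\quad\text{for all }q\in Q(T).
\]
By (F3) it will follow that $\langle u,-u\delta\rangle\perp T$ does not represent $c$, and Lemma \ref{lem:H}(i) then finishes the proof.

Let $q\ne0$ and $i=\ord(q/c)$. The integer $R_{n+2}-\sigma$ is at least $R$, has the parity of $R$, and is non-zero by the hypotheses of (J5). Thus $i\ge R_{n+2}-\sigma\ge2-R$, and so $d(\varepsilon)+i>2e$.

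Since \eqref{eq:q} fails, we also have $d(aq)+i\ge2e+R$. If $d(aq)+i=2e$, then $R=0$, $i\equiv\ord(aq)\pmod2$ and $d(aq)<2e$. By (F1) this makes $d(aq)+i$ odd, which is absurd. So $d(aq)+i>2e$.

As $\delta q/c$ lies in the square class of $aq$ or of $aq\varepsilon$, (F2) now gives $(\delta q/c,1-q/c)=1$. Since $(q/c,1-q/c)=1$, we get $(\delta,1-q/c)=1$, which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Necessity]
Let $M$ be $n$-universal. If $m\ge n+3$, then (J1)--(J5) follow from Lemmas \ref{lem:J123}--\ref{lem:J5}. If $m<n+3$, adjoin orthogonal vectors until the rank is $n+3$, making the order of each new value exceed all earlier $R_i$ by more than $2e$. This extends the good BONG and gives an $n$-universal lattice violating (J4), a contradiction.
\end{proof}

\begin{proof}[Sufficiency]
Assume $m\ge n+3$ and (J1)--(J5). We first show that $M$ is full. If $d(\delta)\le1$, then $\langle a_1,\dots,a_k\rangle$ is full by Lemma \ref{lem:max}. Otherwise $R_k=0$ and $R_{k+1}\le1$, and we need a prime element in $g(M)$. If $R_{k+1}=1$ take $a_{k+1}$, and if $e=1$ take $2$. In the remaining case, (J3) and Corollary \ref{cor:translate}(ii) give $q\in Q(M)$ outside $a_1F^2+\p^2$. Take $q-a_1x^2$, where $a_1x^2\equiv q\pmod\p$.

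There are now three cases. In each, $M=P\perp T$ by Corollary \ref{cor:translate}(i), or $M=P$ by Lemma \ref{lem:bong}(i).

\textbf{Case I: $n$ is even and $d(\delta)>1$.} By (J1) and (J2), $P=\langle a_1,\dots,a_{n+3}\rangle$ is maximal. Apply (F4) and Corollary \ref{cor:rep}(ii).

\textbf{Case II: $n$ is even and $d(\delta)\le1$, or $n$ is odd, $R_{n+1}=0$ and $R_{n+2}\le1$.} By Corollary \ref{cor:translate}(i) and (J4), $0\le R_{n+3}-R_{n+2}\le2e$. Apply Proposition \ref{prop:two} with $P=\langle a_1,\dots,a_{n+2}\rangle$ and $q=a_{n+3}$.

\textbf{Case III: $n$ is odd, and $R_{n+1}=1$ or $R_{n+2}>1$.} By (J1) and (J2), $P=\langle a_1,\dots,a_{n+1}\rangle$ is a maximal lattice on a special space. Put $R=R_{n+1}$. By (J5), $T$ represents some $q$ satisfying \eqref{eq:q}. As $\ord q\ge R_{n+2}\ge R+\sigma$, we have $d(a_{n+2}q)<2e$. So $i=\max\{\ord q-R,1\}$ satisfies $d(a_{n+2}q)+i\le2e$. Also $i\ge2-R$, since $R_{n+2}\ge2$ when $R=0$. Apply Proposition \ref{prop:one} with $q_1=a_{n+2}$ and $q_2=q$.
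\end{proof}

\section{Proof of Theorem \ref{thm:test}}\label{sec:test}

For odd $n$, the construction \eqref{eq:pair} shows that there are two spaces of dimension $n$ with any given discriminant, and that both carry diagonal maximal lattices. So $\mathcal T$ exists.

\begin{proof}[The testing property]
Let $M$ represent all members of $\mathcal T$. Then $M$ represents a unit and a prime element. Choose a good BONG of $M$ \cite[Lemma 4.6]{B03}. As in the necessity part of Section \ref{sec:main}, it suffices to derive (J1)--(J5) when $m\ge n+3$. For even $n$, use Lemmas \ref{lem:J123} and \ref{lem:J4}; the maximal lattice on a special space is unique by Proposition \ref{prop:unique}.

Let $n$ be odd and $X=\langle1,-1\rangle^h$. By Lemma \ref{lem:H}(ii), $X\perp\langle1\rangle\cong\bH^h\perp\langle1\rangle$. If $e=1$, every lattice representing a unit is full, so $\bH^{h-1}\perp A(2,2\rho)\perp\langle1\rangle$ is isometric to a member of $\mathcal T$ by Proposition \ref{prop:unique}. Thus the same two lemmas give (J1)--(J4).

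Assume the hypotheses of (J5), and let $\ord c\in\{0,1\}$. Then $M\cong X\perp L$ with $c\in Q(L)$. Write $L=U\perp K$ with $U$ unimodular and $\mathfrak sK\subseteq\p$, and compare with \eqref{eq:split} by Lemma \ref{lem:jordan}. If $R_{n+1}=1$, then $\rank U=1$ and $\mathfrak nK=\p$. Otherwise $\rank U=2$ and $d(\disc U)=d(\delta)=1$. In both cases $L$ is full, so $M\cong\bH^h\perp L$ represents $\bH^h\perp\langle c\rangle$. Hence (J5) holds by Lemma \ref{lem:J5}.
\end{proof}

\begin{proof}[Minimality]
No lattice of rank $n+2$ is $n$-universal, by Theorem \ref{thm:main}. So, given $N\in\mathcal T$, it suffices to find a lattice $P$ of rank $n+2$ that represents all the other members.

Suppose that $n$ is odd or $FN$ is special. Let $W\not\cong FN$ have the same dimension and determinant as $FN$. By (F4), $V=W\perp\mathbb H$ represents the spaces of all the other members. Let $P$ be a maximal lattice on $V$. For odd $n$ choose it to contain $\langle1,\pi\rangle$, as (F4) allows. Then $P$ is full, and Corollary \ref{cor:rep} applies.

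Otherwise $N$ is $\bH^h$ or $\bH^{h-1}\perp A(2,2\rho)$. Let $N'$ be the other of these two lattices if $e=1$, and let $N'=\bH^{h-1}\perp\langle1+\pi,-1-\pi\rangle$ if $e>1$. Then $P=N'\perp\langle1,-1\rangle$ is full and unimodular, with discriminant $1$ or $\Delta$. It represents $N'$. By (F4) and Corollary \ref{cor:rep}(i), it also represents every lattice on a special space of dimension $n$.
\end{proof}

\end{document}
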